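\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,dsfont}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Dloc}{\D_{\rm loc}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmC}{{\rm C}}
\newcommand{\rmD}{{\rm D}}
\renewcommand{\d}{{\rm d}}
\newcommand{\1}{\mathds{1}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lhat}{\widehat{L}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
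\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Discrete schemes for martingale problems:\\ convergence, attainable limits and well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:}~We give necessary and sufficient conditions, in terms of operators, for the tightness of a sequence of Markov chains, for its cluster points to solve a martingale local problem, and for its convergence. The transition kernels are only measurable and uniqueness is not assumed. We then determine all the limits of Feller chains consistent with a given operator. On a space without isolated points, one sequence of chains approximates every solution, Markovian or not. On any locally compact Polish space, well-posedness is equivalent to the convergence of all consistent schemes. Two diffusion operators with bounded continuous coefficients show that well-posedness is strictly weaker than the core property of test functions, and strictly stronger than the convergence of the Euler scheme.}

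\smallskip
{\small\noindent{\bf Key words:}~martingale problem, discrete schemes, locally Feller processes, L\'evy-type processes, local Skorokhod topology, non-uniqueness, operator core}

{\small\noindent{\bf MSC2020 Subject Classification:}~Primary 60J25; Secondary 60J05, 60J35, 60B10, 60G44, 60H35, 47D07}

\section{Introduction}

A Markov process is often specified by an operator $L$ acting on test functions, for instance a L\'evy-type operator on $\rmC_c^\infty(\R^d)$. It is then approximated by chains with transition operators $T_n$ and time steps $\eps_n\to0$. Three properties are involved:
\begin{itemize}
\item consistency: the operators $(T_n-{\rm id})/\eps_n$ converge to $L$;
\item well-posedness: the martingale problem for $L$ has exactly one solution from each point;
\item convergence: the rescaled chains converge in law whenever their starting points converge.
\end{itemize}
The aim of this paper is to find the exact relations between them.

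If the closure of $L$ generates a Feller semi-group, consistency is equivalent to convergence toward the associated process, by theorems of Trotter and Kurtz (see \cite{EK86}, Theorem 1.6.5 and \S4.2, or \cite{Ka02}, Chapter 19). The martingale method shows that consistency is still sufficient when the problem is only well-posed (see \cite{SV06}, \S11.2, and \cite{EK86}, \S4.8). The result closest to ours is Theorem 3.2 of Gradinaru and Haugomat \cite{GHc}. It gives the equivalence for operators with unbounded coefficients and processes which may explode, under two hypotheses: each $T_n$ maps $\rmC_0$ into $\rmC_b$, and the martingale local problem for $L$ is well-posed.

We first remove both hypotheses. Theorem \ref{thmMain} applies to arbitrary measurable chains, on state spaces which may vary with $n$. It characterises tightness, and shows that a tight sequence is consistent with $L$ exactly when its cluster points solve the problem for $L$. It also gives a criterion in which no limit is prescribed: the chains converge if and only if their limit operator is densely defined and well-posed.

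This leaves open which solutions can actually occur as limits, and whether uniqueness is really needed for consistency to imply convergence. Examples of selection are known. Kallsen and Kr\"uhner \cite{KK20} approximate one symbol in several ways and obtain different solutions. Tanaka \cite{Ta26a,Ta26b} determines the solutions selected by the Euler scheme for a class of degenerate equations on the line. We answer both questions for every densely defined operator whose problem has solutions. The limits of consistent Feller chains are exactly the solutions which have the Markov property at the isolated points of the state space (Theorem \ref{thmAttain}). On $\R^d$, therefore, all solutions occur, even the non-Markovian ones, and one sequence of chains produces them all. Moreover, on every state space, all consistent schemes converge if and only if the problem is well-posed (Theorem \ref{thmLax}). This statement is in the spirit of the Lax--Richtmyer theorem \cite{LR56}, with well-posedness in place of stability.

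For L\'evy-type operators, the convergence of the Euler scheme is proved in \cite{BSW13}, Theorem 7.6, when $\rmC_c^\infty$ is a core, and in \cite{GHc} when the problem is well-posed. We show that neither implication in
\[
\text{core}\;\Longrightarrow\;\text{well-posed}\;\Longrightarrow\;\text{the Euler scheme converges}
\]
can be reversed, even for diffusion operators with bounded continuous coefficients. The converse of the first one is asserted in \cite{SW13} (remark following Theorem 2.1 of the arXiv version); Proposition \ref{propCore} disproves it.

Several tools are classical. The limit operator, and its use in a criterion of convergence for semi-groups, are due to Kurtz \cite{Ku69,Ku70}. Our corrector is a localised form of the resolvent perturbation of test functions used in \cite{Ku75}, and the passage from consistency to the martingale property is the usual argument. The proof of Theorem \ref{thmLax} borrows from Markov decision theory the stationary policy having a given discounted occupation measure (see \cite{Pu94}, \S6.9).

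The paper is organised as follows. Section 2 fixes the setting and states the results that we quote. Section 3 contains the convergence theorem. Attainable limits and the necessity of well-posedness are treated in Section 4, and L\'evy-type operators in Section 5. Three lemmas on the local Skorokhod topology are proved in the appendix.

\section{Setting and known results on martingale local problems}

Let $S$ be a locally compact Polish space and $S^\Delta=S\cup\{\Delta\}$ its one-point compactification, $\Delta$ being isolated if $S$ is compact. Let $\varrho$ be a metric for $S^\Delta$. We write $A\Subset S$ if $A$ is relatively compact in $S$. The space $\rmC_0(S)$ carries the uniform norm $\|\cdot\|$, and $\rmC(S)$ the topology of uniform convergence on compact sets. Functions on $S$ are extended by $0$ at $\Delta$.

For $x:\R_+\to S^\Delta$ put $\xi(x):=\inf\{t\,|\,\{x_s\}_{s\le t}\not\Subset S\}$, and call $t\geq0$ \emph{regular} for $x$ if $\{x_s\}_{s<t}\Subset S$. The space $\Dloc(S)$ consists of the right-continuous paths which equal $\Delta$ on $[\xi,\infty)$ and have left limits at positive regular times. It is Polish for the local Skorokhod topology of \cite{GHa}. In this topology $x^n\to x$ if and only if there are increasing homeomorphisms $\lambda^n$ of $\R_+$ such that
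\begin{equation}\label{eqTop}
\sup_{s\le t}\varrho(x_s,x^n_{\lambda^n_s})+\sup_{s\le t}|\lambda^n_s-s|\longrightarrow0\quad\text{for every $t$ regular for $x$.}
\end{equation}
Convergence of laws on $\Dloc(S)$ means weak convergence, and $\Pbf[F]$ is the integral of $F$ under $\Pbf$. We denote by $X$, $(\Fc_t)_t$ and $\theta_t$ the canonical process, its filtration and the shifts. For $U\Subset S$ open and $(f,g)\in\rmC_0(S)\times\rmC(S)$, set
\[
\tau^U:=\inf\{t\ge0\,|\,X_t\notin U\text{ or }X_{t-}\notin U\},\qquad M^{f,g}_t:=f(X_t)-f(X_0)-\int_0^tg(X_s)\,\d s .
\]
Let $L\subset\rmC_0(S)\times\rmC(S)$, with domain $\rmD(L)$. The set $\Mc(L)$ of solutions of the \emph{martingale local problem} consists of the laws under which $M^{f,g}_{t\wedge\tau^U}$ is a martingale for all $(f,g)\in L$ and all open $U\Subset S$. Mixtures of solutions are solutions. The problem is \emph{well-posed} if exactly one solution starts from each $a\in S$.

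We shall use the following results of Gradinaru and Haugomat, numbered as in the arXiv versions.

\begin{theorem}[\cite{GHa,GHb}]\label{thmKnown}~
\begin{enumerate}
\item[i)] {\rm(Aldous criterion; \cite{GHa}, see also \cite{GHb}, \S2.)} A sequence $(\Pbf_n)_n$ is tight if, for all $t,\eta>0$ and all open $U\Subset S$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\sup\Pbf_n\big(\varrho(X_{\tau_1},X_{\tau_2})\ge\eta\big)=0,
\]
the supremum being over stopping times $\tau_1\le\tau_2\le(\tau_1+\delta)\wedge t\wedge\tau^U$.
\item[ii)] {\rm(\cite{GHb}, Proposition 3.4.)} If $\rmD(L)$ is dense, then $\Mc(L)$ is compact. Moreover, under each solution, almost surely $X$ is cadlag in $S^\Delta$ and $X_{\tau^U}\notin U$ on $\{\tau^U<\infty\}$.
\item[iii)] {\rm(\cite{GHb}, Propositions 3.11 and 3.12.)} Under a solution, the conditional law of $\theta_tX$ given $\Fc_{t+}$ is almost surely a solution. Uniqueness from every point implies uniqueness from every initial law on $S^\Delta$.
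\item[iv)] {\rm(\cite{GHb}, Theorem 4.5.)} A family $(\Pbf_a)_{a\in S}$ is Markov and continuous in $a$ if and only if it is the family of solutions of a well-posed problem with dense domain. It is then called \emph{locally Feller}.
\item[v)] {\rm(\cite{GHb}, Theorem 3.9.)} If $L$ is linear, has dense domain and satisfies the positive maximum principle, then a solution starts from every point.
\end{enumerate}
\end{theorem}

The \emph{generator} of a locally Feller family is the set of all $(f,g)$ such that every $\Pbf_a$ belongs to $\Mc(\{(f,g)\})$. Finally, a \emph{cut-off} is a function $\phi\in\rmC_c(S,[0,1])$. Given a cut-off and $0<r<1$, we put
\[
\phi^*_t:=\inf_{s\le t}\phi(X_s),\qquad\tau_r:=\tau^{\{\phi>r\}},\qquad\text{so that}\quad\{\tau_r>t\}=\{\phi^*_t>r\}.
\]

\section{Convergence of general discrete time families}

\begin{definition}[Scheme]
A \emph{scheme} consists, for each $n\in\N$, of a measurable space $E_n$, a measurable map $\pi_n:E_n\to S$, a sub-Markov kernel $T_n$ on $E_n$ and a step $\eps_n>0$, with $\eps_n\to0$. It is a \emph{Feller scheme} if $E_n=S$, $\pi_n={\rm id}$ and $T_n$ maps $\rmC_0(S)$ into $\rmC_b(S)$.

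Let $Y$ be the chain with kernel $T_n$, the missing mass being sent to the absorbing state $\Delta=\pi_n(\Delta)$. We denote by $\Qbf^n_e$, or $\Qbf^n_\mu$, the law of $(\pi_n(Y_{\lfloor t/\eps_n\rfloor}))_t$ when $Y$ starts from $e$, or from a law $\mu$ on $E_n\cup\{\Delta\}$.

A \emph{starting sequence} with limit $a\in S$ is a sequence $e_n\in E_n$, indexed by an infinite subset of $\N$, such that $\pi_n(e_n)\to a$. The scheme \emph{converges} if there is a family $(\Pbf_a)_{a\in S}$ such that $\Qbf^n_{e_n}\to\Pbf_a$ for each $a$ and each starting sequence with limit $a$.
\end{definition}

A function $f$ on $S$ is identified with $f\circ\pi_n$, and $\|h\|_K$ denotes the supremum of $|h|$ on $\pi_n^{-1}(K)$. Set $L_n:=(T_n-{\rm id})/\eps_n$. The \emph{limit operator} $\Lhat$ is the set of $(f,g)\in\rmC_0(S)\times\rmC(S)$ for which there are bounded measurable functions $f_n$ on $E_n$ with
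\begin{equation}\label{eqLhat}
\|f_n-f\|\to0\quad\text{and}\quad\|L_nf_n-g\|_K\to0\ \text{ for every compact }K\subset S.
\end{equation}
By a diagonal argument, $\Lhat$ is closed. The scheme is \emph{consistent} with $L$ if $L\subset\Lhat$.

\begin{theorem}[Tightness, identification and convergence]\label{thmMain}
Consider any scheme.

\noindent 1) The following assertions are equivalent:
\begin{enumerate}
\item[a)] $(\Qbf^n_{\mu_n})_n$ is tight for all initial laws $\mu_n$;
\item[b)] $(\Qbf^n_{e_n})_n$ is tight for every starting sequence;
\item[c)] for each $f\in\rmC_0(S)$, $\eta>0$ and compact $K$, there are bounded measurable $f_n$ with $\limsup_n\|f_n-f\|\le\eta$ and $\limsup_n\|L_nf_n\|_K<\infty$.
\end{enumerate}
They hold in particular if $\rmD(\Lhat)$ is dense, and we then say that the scheme is tight whenever one of them holds.

\noindent 2) For any $L\subset\rmC_0(S)\times\rmC(S)$, the following assertions are equivalent:
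\begin{enumerate}
\item[a)] for all initial laws $\mu_n$, $(\Qbf^n_{\mu_n})_n$ is tight and its cluster points lie in $\Mc(L)$;
\item[b)] for every starting sequence, $(\Qbf^n_{e_n})_n$ is tight and its cluster points lie in $\Mc(L)$;
\item[c)] the scheme satisfies 1c) and is consistent with $L$.
\end{enumerate}
For a Feller scheme satisfying them, one can take $f_n\in\rmC_0(S)$ in \eqref{eqLhat}.

\noindent 3) Suppose that each point of $S$ is the limit of a starting sequence. The scheme converges if and only if $\rmD(\Lhat)$ is dense and the problem for $\Lhat$ is well-posed. In that case the limit is locally Feller with generator $\Lhat$, and $\Qbf^n_{\mu_n}\to\int\Pbf_a\,\mu(\d a)$ whenever $\mu_n\circ\pi_n^{-1}\to\mu$ on $S^\Delta$. Here $\Pbf_\Delta$ is the law of the constant path $\Delta$.
\end{theorem}

\begin{remark}
If $\rmD(L)$ is dense, 2c) reduces to consistency. Theorem 3.2 of \cite{GHc} is the case of part 2) where, in addition, the scheme is Feller and the problem for $L$ is well-posed.
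\end{remark}

The test functions in the two converse implications come from one explicit corrector. Given $(f,g)\in\rmC_0(S)\times\rmC(S)$, a cut-off $\phi$ and $\lambda>0$, define
\[
\Phi:=\int_0^1\!\!\int_0^\infty\lambda\rme^{-\lambda t}M^{f,g}_{t\wedge\tau_r}\,\d t\,\d r,\qquad u_n(e):=\Qbf^n_e[\Phi],\qquad c_n:=\frac{\rme^{\lambda\eps_n}-1}{\lambda\eps_n}\to1 .
\]

\begin{lemma}[Corrector]\label{lemCorr}
The functional $\Phi$ is bounded and continuous on $\Dloc(S)$, and $\Pbf[\Phi]=0$ for all $\Pbf\in\Mc(\{(f,g)\})$. The function $u_n$ vanishes on $\{\phi=0\}$, and
\begin{equation}\label{eqCorr}
L_n(f+u_n)=c_n(g+\lambda u_n)\quad\text{on }\{\phi=1\}.
\end{equation}
For a Feller scheme, $u_n\in\rmC_c(S)$.
\end{lemma}

\begin{proof}
We have $|M^{f,g}_{t\wedge\tau_r}|\le2\|f\|+t\sup_{\supp\phi}|g|$. Continuity follows from Lemma \ref{lemPath} by dominated convergence, and $\Pbf[\Phi]=0$ follows from Fubini's theorem.

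Put $\beta:=\rme^{-\lambda\eps_n}$. Along the path of the chain, $\tau_r$ is a multiple of $\eps_n$ or is infinite. Integration by parts shows that the inner integral in $\Phi$ equals
\[
\sum_{k\ge0}\beta^{k+1}\1_{\{k\eps_n<\tau_r\}}\big(f(Y_{k+1})-f(Y_k)-c_n\eps_ng(Y_k)\big).
\]
Integrating in $r$, and setting $H_n:=T_nf-f-c_n\eps_ng$, we obtain
\begin{equation}\label{eqSeries}
u_n(e)=\sum_{k\ge0}\beta^{k+1}\,\E_e\Big[\min_{j\le k}\phi(Y_j)\;H_n(Y_k)\Big].
\end{equation}
Thus $u_n=0$ on $\{\phi=0\}$. On $\{\phi=1\}$ the Markov property gives $u_n=\beta(H_n+T_nu_n)$. Since $\beta^{-1}=1+c_n\lambda\eps_n$, this is \eqref{eqCorr}.

For a Feller scheme, the $k$-th term of \eqref{eqSeries} is the expectation of a function in $\rmC_c(S^{k+1})$. Such a function is a uniform limit of sums of products $h_0(y_0)\cdots h_k(y_k)$ with $h_i\in\rmC_c(S)$. The expectation of a product is $h_0T_n(h_1T_n(\cdots))$, which is continuous. Since the series converges uniformly, $u_n$ is continuous.
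\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
In parts 1) and 2), a) clearly implies b). If $\rmD(\Lhat)$ is dense, 1c) follows by approximating $f$ with an element of $\rmD(\Lhat)$.

Let $\Gc_t:=\sigma(Y_k,\,k\le t/\eps_n)$. Let $U\Subset S$ be open, and let $\tau_1\le\tau_2\le(\tau_1+\delta)\wedge\tau^U$ be bounded stopping times, evaluated on the path of the chain. For bounded measurable $f_n$, the sequence $f_n(Y_k)-\eps_n\sum_{j<k}L_nf_n(Y_j)$ is a martingale. Also $\pi_n(Y_j)\in U$ whenever $j\eps_n<\tau^U$. Optional sampling therefore gives
\begin{equation}\label{eqMart}
\big|\E\big[M^{f,g}_{\tau_2}-M^{f,g}_{\tau_1}\,\big|\,\Gc_{\tau_1}\big]\big|\le2\|f_n-f\|+(\delta+\eps_n)\|L_nf_n-g\|_{\overline U}+2\eps_n\|g\|_{\overline U}.
\end{equation}

\noindent{\sl Step 1: 1c) implies 1a).} Fix $U$ and $\eta>0$. Split $\overline U$ into finitely many Borel sets $C_i$ of diameter less than $\eta/2$. Choose cut-offs $\psi_i$ equal to $1$ on $C_i$ and vanishing at distance at least $\eta/2$ from $C_i$. If $X_{\tau_1}\notin U$, then $\tau_2=\tau_1$. Hence
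\[
\1_{\{\varrho(X_{\tau_1},X_{\tau_2})\ge\eta\}}\le\sum_i\1_{C_i}(X_{\tau_1})\big(\psi_i(X_{\tau_1})-\psi_i(X_{\tau_2})\big).
\]
Given $\eta'>0$, apply 1c) to $\psi_i$, $\eta'$ and $\overline U$, and use \eqref{eqMart} with $g=0$. The upper limit in Theorem \ref{thmKnown}\,i) is then at most $2\eta'+C\delta$, where $C$ does not depend on $\delta$. Letting $\delta\to0$ and then $\eta'\to0$ proves tightness.

\smallskip
\noindent{\sl Step 2: 1b) implies 1c).} Take $\phi=1$ on $K$ and $g=0$, and write $\Phi^\lambda$, $u_n^\lambda$ to show the dependence on $\lambda$. By \eqref{eqCorr}, it suffices to find $\lambda$ such that $\limsup_n\|u^\lambda_n\|\le\eta$.

If there is none, we can find $n_j\uparrow\infty$ and $e_j$ with $|u^j_{n_j}(e_j)|>\eta$. The points $\pi_{n_j}(e_j)$ lie in $\supp\phi$. After extraction, they converge and so do the laws $\Qbf^{n_j}_{e_j}$. By Skorokhod's representation, these laws are realised by paths $X^j$ converging almost surely to a path which starts in $S$. Lemma \ref{lemPath}\,iii) gives
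\[
|\Phi^j(X^j)|\le\sup_{s\le1/\sqrt j}|f(X^j_s)-f(X^j_0)|+2\|f\|\rme^{-\sqrt j}\longrightarrow0 .
\]
By bounded convergence $u^j_{n_j}(e_j)\to0$, a contradiction.

\smallskip
\noindent{\sl Step 3: 2c) implies 2a).} Tightness follows from Step 1. Let $\Pbf$ be a cluster point, and realise the corresponding convergence almost surely, $X^n\to X$. Fix $(f,g)\in L$, an open set $U\Subset S$ and a cut-off equal to $1$ on $\overline U$. By Lemma \ref{lemPath} and Fubini's theorem, there are $r\in(0,1)$ and a set $J\subset\R_+$ of full measure such that, for $t\in J$, both $X^n_{t\wedge\tau_r}$ and $M^{f,g}_{t\wedge\tau_r}(X^n)$ converge almost surely to the corresponding quantities for $X$.

Take $s_1\le\dots\le s_k\le s\le t$ in $J$ and $h_i\in\rmC(S^\Delta)$. From \eqref{eqLhat}, and \eqref{eqMart} applied to the open set $\{\phi>r\}$, we get
\[
\Pbf\Big[\big(M^{f,g}_{t\wedge\tau_r}-M^{f,g}_{s\wedge\tau_r}\big)\prod_ih_i(X_{s_i\wedge\tau_r})\Big]=0 .
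\]
By right-continuity this holds for all times. So $M^{f,g}_{t\wedge\tau_r}$ is a martingale in the filtration of the stopped process. It is also an $(\Fc_t)_t$-martingale: its increments after time $s$ vanish outside $\{\tau_r>s\}$, and on this event the two filtrations agree at time $s$. Optional stopping at $\tau^U\le\tau_r$ gives $\Pbf\in\Mc(L)$.

\smallskip
\noindent{\sl Step 4: 2b) implies 2c).} Condition 1c) follows from Step 2. Fix $(f,g)\in L$ and a cut-off $\phi$, and take $\lambda=1$. We claim that $\|u_n\|\to0$. Otherwise, since $u_n$ vanishes on $\{\phi=0\}$, there is a starting sequence along which $|u_n(e_n)|$ is bounded away from $0$ and $\Qbf^n_{e_n}$ converges to some $\Pbf\in\Mc(L)$. But then $u_n(e_n)\to\Pbf[\Phi]=0$ by Lemma \ref{lemCorr}.

By \eqref{eqCorr}, the functions $f_n:=f+u_n$ satisfy $\|f_n-f\|\to0$ and $\|L_nf_n-g\|_{\{\phi=1\}}\to0$. A diagonal choice among cut-offs equal to $1$ on an exhausting sequence of compact sets gives \eqref{eqLhat}. For a Feller scheme these functions belong to $\rmC_0(S)$. Applying this with $L=\Lhat$, which satisfies 2c), proves the last assertion of part 2).

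\smallskip
\noindent{\sl Step 5: part 3).} Suppose that $\Lhat$ is densely defined and well-posed. By part 2), $(\Qbf^n_{\mu_n})_n$ is tight, and its cluster points are solutions with initial law $\mu$. By Theorem \ref{thmKnown}\,iii), it converges to $\int\Pbf_a\,\mu(\d a)$. The same argument applies along any starting sequence.

Conversely, suppose that the scheme converges to $(\Pbf_a)_a$. Let $a_j\to a$. We can choose $n_j\uparrow\infty$ and $e_j$ such that $\pi_{n_j}(e_j)$ is within $1/j$ of $a_j$, and $\Qbf^{n_j}_{e_j}$ is within $1/j$ of $\Pbf_{a_j}$ in the Prokhorov metric. Hence $\Pbf_{a_j}\to\Pbf_a$. By compactness it follows that, for bounded continuous $F$, $\Qbf^n_e[F]-\Pbf_{\pi_n(e)}[F]\to0$ uniformly for $\pi_n(e)$ in compact sets. Lemma \ref{lemMarkov} shows that the family is Markov, so it is locally Feller by Theorem \ref{thmKnown}\,iv). By part 2), applied to each single pair $(f,g)$, its generator is exactly $\Lhat$. This generator contains a well-posed operator with dense domain, and every $\Pbf_a$ solves its problem. It is therefore densely defined and well-posed.
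\end{proof}

\section{Attainable limits and necessity of well-posedness}

In this section $L\subset\rmC_0(S)\times\rmC(S)$ has dense domain, and at least one solution starts from each point of $S$. By Theorem \ref{thmMain}, the latter condition is necessary for a consistent Feller scheme to exist. We also fix arbitrary steps $\eps_n\to0$, which all our Feller schemes will use.

We say that a law $\Pbf$ is \emph{Markov at isolated points} if, for each isolated point $a$ of $S$, there is a law $\Pbf_a$ such that, for all $t\geq0$, the conditional law of $\theta_tX$ given $\Fc_t$ is $\Pbf_a$ almost surely on $\{X_t=a\}$.

\begin{theorem}[Attainable limits]\label{thmAttain}~

\noindent 1) A law $\Pbf$ is the limit of $(\Qbf^n_{\mu_n})_n$, for some Feller scheme consistent with $L$ and some initial laws $\mu_n$, if and only if $\Pbf\in\Mc(L)$ and $\Pbf$ is Markov at isolated points.

\noindent 2) If $S$ has no isolated point, there is a single Feller scheme, consistent with $L$, such that every $\Pbf\in\Mc(L)$ is the limit of $(\Qbf^n_{\mu_n})_n$ for suitable $\mu_n$. If $\Pbf(X_0=a)=1$, one can take for $\mu_n$ the Dirac masses at points $a_n\to a$.
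\end{theorem}

\begin{theorem}[Well-posedness is necessary and sufficient]\label{thmLax}
For any $S$, the following assertions are equivalent:
\begin{enumerate}
\item[a)] the martingale local problem for $L$ is well-posed;
\item[b)] every scheme consistent with $L$ converges;
\item[c)] every Feller scheme with steps $\eps_n$ which is consistent with $L$ converges.
\end{enumerate}
\end{theorem}

\begin{example}
The condition at isolated points is not automatic. On $S=\{-1\}\cup\R_+$, for $f\in\rmC^1_c(S)$, let
\[
Lf(-1)=f(0)-f(-1),\qquad Lf(a)=2\sqrt a\,f'(a)+f(-1)-f(a)\quad(a\ge0).
\]
After a jump to $0$, a solution may rest there until the next jump, or leave along $t\mapsto t^2$. The solution which rests after the first such jump and leaves after the later ones is not Markov at $-1$.
\end{example}

In both proofs we prescribe the transitions at finitely many points and then interpolate. We begin with this interpolation.

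Choose the metric $\varrho$ and a function $G\in\rmC(S,[1,\infty))$ such that
\[
L^\circ:=\{(f,g)\in L\,|\,f\text{ is $\varrho$-Lipschitz on $S^\Delta$ and }g/G\text{ is bounded}\}
\]
is dense in $L$. This is always possible. Let $U_m$ be open sets with $\overline{U_m}\subset U_{m+1}\Subset S$ and union $S$, and let $(f_i,g_i)_i$ be a dense sequence in $L$. It suffices to add $\sum_i2^{-i}|f_i(a)-f_i(b)|/(1+\|f_i\|)$ to a given metric, and to take $G=1+\sum_i2^{-i}|g_i|/(1+\|g_i\|_{\overline{U_i}})$.

Next put
\[
p_m(t):=\sup\Big\{\Pbf\big(\sup_{s\le t}\varrho(X_s,X_0)>1/m\big)\;\Big|\;\Pbf\in\Mc(L),\ \Pbf(X_0\in\overline{U_m})=1\Big\}.
\]
The compactness of $\Mc(L)$, Skorokhod's representation and Lemma \ref{lemPath}\,iii) show that $p_m(t)\to0$ as $t\to0$. Choose $m_n\to\infty$ so slowly that, with $V_n:=U_{m_n}$,
\begin{equation}\label{eqSlow}
p_{m_n}(\eps_n)\sup_{V_n}G\longrightarrow0 .
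\end{equation}
Set $\sigma_n:=\tau^{V_n}$ and $\delta_n:=\eps_n^2$.

A finitely supported law $\nu$ on $S^\Delta$ is \emph{$n$-admissible at $y\in S$} if there is a pair $(X,Z)$ of random variables such that the law of $X$ is in $\Mc(L)$, the law of $Z$ is $\nu$ and, almost surely,
\[
\varrho(X_0,y)\le2\delta_n,\qquad\varrho(Z,X_{\eps_n\wedge\sigma_n})\le2\delta_n .
\]
Such a law exists at each $y$: round $X_{\eps_n\wedge\sigma_n}$ under a solution starting from $y$. A finitely supported mixture of admissible laws at $y$ is admissible at $y$. Theorem \ref{thmKnown}\,iii) also gives the following fact.
\begin{itemize}
\item[(A)] Let $\Pbf\in\Mc(L)$, and let $A\in\Fc_{k\eps_n}$ be an event of positive probability on which $k\eps_n<\sigma_n$ and $\varrho(X_{k\eps_n},y)\le2\delta_n$. If $Z$ takes finitely many values and lies within $2\delta_n$ of $X_{((k+1)\eps_n)\wedge\sigma_n}$, then the law of $Z$ given $A$ is $n$-admissible at $y$.
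\end{itemize}

\begin{lemma}[Interpolation]\label{lemInterp}
For each $n$, let $F_n\subset S$ be finite, and for $y\in F_n$ let $\nu_n(y)$ be $n$-admissible at $y$. There is a Feller scheme, consistent with $L$, whose transition law from each $y\in F_n$ is $\nu_n(y)$. Moreover $L_nf\to g$ in $\rmC(S)$ for all $(f,g)\in L^\circ$.
\end{lemma}

\begin{proof}
Enlarge $F_n$ so that the open balls $B(y,\delta_n)$, $y\in F_n$, cover $\overline{V_n}$, and choose admissible laws at the new points. Take cut-offs $\chi_y$ supported in these balls, whose sum is at most $1$ and equals $1$ on $\overline{V_n}$. Take also cut-offs $b_y$ with disjoint supports, contained in the same balls, and with $b_y(y)=1$. Define
\begin{equation}\label{eqKernel}
\psi_y:=b_y+\Big(1-\sum_zb_z\Big)\chi_y,\qquad T_nf(a):=\sum_{y\in F_n}\psi_y(a)\int f\,\d\nu_n(y).
\end{equation}
Then $\sum_y\psi_y\le1$, with equality on $\overline{V_n}$, and $\psi_y(z)=\1_{\{y=z\}}$ on $F_n$. This is a Feller scheme with the prescribed transitions.

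Let $(f,g)\in L^\circ$ and let $K$ be compact. For $n$ large, the closed neighbourhood of $K$ of radius $r_n:=3\delta_n+1/m_n$ lies in a fixed compact set $K'\subset V_n$. Let $a\in K$ and $\psi_y(a)>0$, and let $(X,Z)$ be associated with $\nu_n(y)$. Then $\varrho(X_0,a)\le3\delta_n$, and the martingale property yields
\[
\Big|\int f\,\d\nu_n(y)-f(a)-\E\int_0^{\eps_n\wedge\sigma_n}g(X_s)\,\d s\Big|\le5\,{\rm Lip}(f)\,\eps_n^2 .
\]
Outside an event of probability at most $p_{m_n}(\eps_n)$, the path stays within $r_n$ of $a$ up to time $\eps_n$, and in particular $\sigma_n\ge\eps_n$. Let $\omega$ be the modulus of continuity of $g$ on $K'$. Averaging over $y$, we get
\[
\|L_nf-g\|_K\le5\,{\rm Lip}(f)\,\eps_n+\omega(r_n)+2p_{m_n}(\eps_n)\sup_{V_n}|g| ,
\]
which tends to $0$ by \eqref{eqSlow}. Since $\Lhat$ is closed and contains $L^\circ$, it contains $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAttain}]
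Let $\Pbf$ be a limit of a consistent Feller scheme. By Theorem \ref{thmMain}, $\Pbf\in\Mc(L)$. If $a$ is isolated, a subsequence of $(\Qbf^n_a)_n$ converges to some $\Pbf_a$, and Lemma \ref{lemMarkov} with $O=\{a\}$ shows that $\Pbf$ is Markov at $a$.

Conversely, let $\Pbf\in\Mc(L)$ be Markov at isolated points. The idea is to record the past of the path in a displacement of the current position of order $\eps_n^2$. In Steps 1 and 2 we fix $n$ and omit it from the notation.

\smallskip
\noindent{\sl Step 1: a Markov chain of words.} Let $I$ be the set of $a\in\overline V$ such that $B(a,\delta)\cap S$ is finite. Its points are isolated. It is finite, since the points of $I$ near an accumulation point would have infinite balls. Split $S^\Delta$ into finitely many non-empty Borel cells of diameter less than $\delta$, so that $\{\Delta\}$ and the singletons of $I$ are cells.

Define the letter $s_k:=(C_k,\1_{\{k\eps<\sigma\}})$, where $C_k$ is the cell containing $X_{(k\eps)\wedge\sigma}$. Letters of the form $(\{a\},1)$ with $a\in I$ are called \emph{renewal letters}. Let $w_k$ be the word $(s_j,\dots,s_k)$, where $j$ is the index of the last renewal letter up to $k$, or $j=0$ if there is none. Put $N:=\lceil n/\eps\rceil$ and $\kappa:=N\wedge\lceil\sigma/\eps\rceil$. A word $w$ is \emph{active} if $\Pbf(w_k=w,\,k<\kappa)>0$ for some $k$. There are finitely many active words.

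We claim that, on $\{w_k=w,\,k<\kappa\}$, the conditional law of $w_{k+1}$ given $(s_0,\dots,s_k)$ is a law $q(w)$ depending only on $w$. If $w$ does not begin with a renewal letter, this is clear, because $w$ then determines $k$ and $(s_0,\dots,s_k)$. Suppose that $w$ has length $l$ and begins with $(\{a\},1)$, and put $j=k-l+1$. On the event considered, $X_{j\eps}=a$ and $s_{j+i}=s_i\circ\theta_{j\eps}$ for all $i$. By the Markov property at $a$, the conditional law of $s_{k+1}$ is the law under $\Pbf_a$ of $s_l$ given $(s_0,\dots,s_{l-1})=w$. Since $w_{k+1}$ is a function of $w_k$ and $s_{k+1}$, the claim follows.

\smallskip
\noindent{\sl Step 2: embedding the words in $S$.} To each word $w$ of length at most $N+1$ we attach a point $y(w)$ lying within $2\delta$ of every point of its last cell. We take $y(w)=\Delta$ if that cell is $\{\Delta\}$.

This can be done so that the active words receive distinct points of $S$. An active word whose last cell is $\{a\}$, with $a\in I$, consists of the single letter $(\{a\},1)$, and we give it the point $a$. The last cell of any other active word contains some $b\in V\setminus I$. The set $B(b,\delta)\cap S$ is infinite, so we can pick in it a point outside $I$ which has not yet been used.

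Let $F$ be the set of points attached to active words, and let $\nu(y(w))$ be the image of $q(w)$ under $y$. By (A), with $A=\{w_k=w,\,k<\kappa\}$ and $Z=y(w_{k+1})$, this law is admissible at $y(w)$.

\smallskip
\noindent{\sl Step 3: convergence.} Lemma \ref{lemInterp} now provides a consistent Feller scheme. Put $Y^n_k:=y(w_k)$ for $k\le\kappa$. After time $\kappa$, let $Y^n$ move according to $T_n$, using independent randomness. By Steps 1 and 2, $Y^n$ is a Markov chain with kernel $T_n$; let $\mu_n$ be its initial law. By Theorem \ref{thmKnown}\,ii) and Lemma \ref{lemDiscr}, $(Y^n_{\lfloor t/\eps_n\rfloor})_t$ converges to $X$ almost surely. Hence $\Qbf^n_{\mu_n}\to\Pbf$, which proves part 1).

\smallskip
\noindent{\sl Step 4: one scheme for all solutions.} Suppose that $S$ has no isolated point, so that $I=\emptyset$. Choose a dense sequence $(\Pbf^i)_{i\geq1}$ in $\Mc(L)$ which also contains a dense subset of the solutions with deterministic starting point. At stage $n$, carry out Steps 1 and 2 for $\Pbf^1,\dots,\Pbf^n$, using disjoint sets of points, and apply Lemma \ref{lemInterp} to the union of these sets.

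By Step 3, every $\Pbf^i$ is a limit of the resulting scheme. The initial laws are Dirac masses if $X_0$ is deterministic under $\Pbf^i$, since $w_0$ is then deterministic. By a diagonal argument, the set of limits of sequences $(\Qbf^n_{\mu_n})_n$ is closed, and the same holds if the $\mu_n$ are required to be Dirac masses. Part 2) follows, the convergence $a_n\to a$ being a consequence of the continuity of $x\mapsto x_0$.
\end{proof}

When $S$ has isolated points, not all solutions need be attainable, so Theorem \ref{thmLax} requires another argument.

\begin{proof}[Proof of Theorem \ref{thmLax}]
By Theorem \ref{thmMain}, a) implies b), and b) clearly implies c). Assume c). Consistent Feller schemes exist by Lemma \ref{lemInterp}. Using one of them for even $n$ and another for odd $n$ gives again a consistent Feller scheme. Hence they all have the same limit $(\Pbf^*_a)_a$, and this family is continuous by Theorem \ref{thmMain}.

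Let $\Pbf\in\Mc(L)$ start from $a\in S$. Fix $\lambda>0$ and a cut-off with $\phi(a)=1$, and put $O:=\{\phi>1/2\}$ and $\beta:=\rme^{-\lambda\eps_n}$.

\smallskip
\noindent{\sl Step 1: a chain with the same occupation measure.} Let $R_n:S^\Delta\to S^\Delta$ be a Borel map with finite range which moves points by at most $\delta_n$ and satisfies $R_n^{-1}(\Delta)=\{\Delta\}$. Put
\[
\ell_k:=R_n(X_{(k\eps_n)\wedge\sigma_n}),\qquad\zeta:=\inf\{k\,|\,\ell_k\notin O\},\qquad a_n:=R_n(a).
\]
For $n$ large, $a_n\in O$ and the closed $\delta_n$-neighbourhood of $O$ lies in $V_n$. Since $X_{\sigma_n}\notin V_n$ when $\sigma_n<\infty$, almost surely $k<\zeta$ implies $k\eps_n<\sigma_n$. Define
\[
\Gamma(y):=\sum_{k\ge0}\beta^k\Pbf(\ell_k=y,\,k<\zeta),\qquad F_n:=\{\Gamma>0\},
\]
and, for $y\in F_n$,
\[
\nu_n(y)(\{z\}):=\frac1{\Gamma(y)}\sum_{k\ge0}\beta^k\Pbf(\ell_k=y,\,k<\zeta,\,\ell_{k+1}=z).
\]
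By (A), $\nu_n(y)$ is a mixture of admissible laws at $y$. Lemma \ref{lemInterp} gives a consistent Feller scheme with these transitions; for small $n$ we take $F_n=\emptyset$.

By construction,
\[
\Gamma(z)=\1_{\{z=a_n\}}+\beta\sum_{y\in F_n}\Gamma(y)\,\nu_n(y)(\{z\}),\qquad z\in O .
\]
In particular, the chain started from $a_n$ stays in $F_n$ until it leaves $O$. Its $\beta$-discounted occupation measure before that time solves the same linear system on $F_n$. Since $\beta<1$, this measure is $\Gamma$.

\smallskip
\noindent{\sl Step 2: passage to the limit.} Let $h\in\rmC_c(S)$ be non-negative, and set $\Psi_r:=\int_0^{\tau_r}\rme^{-\lambda t}h(X_t)\,\d t$. With $X^n_t:=\ell_{\lfloor t/\eps_n\rfloor}$, Step 1 gives
\begin{equation}\label{eqOcc}
\Pbf\big[\Psi_{1/2}(X^n)\big]=\frac{1-\beta}{\lambda}\sum_y\Gamma(y)h(y)=\Qbf^n_{a_n}[\Psi_{1/2}].
\end{equation}
We know that $X^n\to X$ almost surely by Lemma \ref{lemDiscr}, and that $\Qbf^n_{a_n}\to\Pbf^*_a$. If $x^n\to x$, Lemma \ref{lemPath} shows that $\Psi_r(x^n)\to\Psi_r(x)$ for all but countably many $r$. By monotonicity in $r$,
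\[
\Psi_{3/4}(x)\le\liminf_n\Psi_{1/2}(x^n)\le\limsup_n\Psi_{1/2}(x^n)\le\Psi_{1/4}(x).
\]
Thus \eqref{eqOcc} and Fatou's lemma yield $\Pbf[\Psi_{3/4}]\le\Pbf^*_a[\Psi_{1/4}]$ and $\Pbf^*_a[\Psi_{3/4}]\le\Pbf[\Psi_{1/4}]$.

Take cut-offs equal to $1$ on $U_m$ and let $m\to\infty$. Then $\tau_{1/4}$ and $\tau_{3/4}$ tend to $\xi$, and we obtain
\[
\int_0^\infty\rme^{-\lambda t}\,\Pbf[h(X_t)]\,\d t=\int_0^\infty\rme^{-\lambda t}\,\Pbf^*_a[h(X_t)]\,\d t\quad\text{for all }\lambda>0 .
\]
By right-continuity, $X_t$ has the same law under $\Pbf$ and under $\Pbf_a^*$, for every $t$. This holds for every solution starting from any point. By Theorem \ref{thmKnown}\,iii), under any solution the conditional law of $X_{s+t}$ given $\Fc_{s+}$ is therefore $\Pbf^*_{X_s}(X_t\in\cdot)$. This determines the finite-dimensional distributions and proves a).
\end{proof}

\section{L\'evy-type processes: cores and the Euler scheme}

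Let $L:\rmC^\infty_c(\R^d)\to\rmC(\R^d)$ be linear and satisfy the positive maximum principle. Such an operator is of L\'evy type, and Section 4 applies to it by Theorem \ref{thmKnown}\,v). Theorem 4.1 of \cite{GHc} expresses the condition
\begin{equation}\label{eqTriplet}
\eps_n^{-1}(T_nf-f)\to Lf\quad\text{uniformly on compact sets, for all }f\in\rmC_c^\infty(\R^d),
\end{equation}
as a convergence of L\'evy triplets. The next result describes what this condition says about the chains.

\begin{corollary}[Convergence of triplets]
For any $\eps_n\to0$ there are kernels $T_n$ satisfying \eqref{eqTriplet} such that every solution starting from a point $a\in\R^d$ is the limit of $(\Qbf^n_{a_n})_n$ for some $a_n\to a$. The laws $T_n(a,\cdot)$ are carried by a finite set depending only on $n$, and their weights are smooth in $a$. In particular, all schemes satisfying \eqref{eqTriplet} converge if and only if the problem for $L$ is well-posed.
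\end{corollary}

\begin{proof}
Let $\varrho$ be the chordal metric, for which the functions of $\rmC_c^\infty(\R^d)$ are Lipschitz. The triplet of $L$ is locally bounded, by the first part of Theorem 4.1 of \cite{GHc}. Hence there is a continuous $G\ge1$ such that $Lf/G$ is bounded for every $f\in\rmC_c^\infty(\R^d)$. With these choices $L^\circ=L$. Apply the construction of Theorem \ref{thmAttain}\,2), with smooth cut-offs in \eqref{eqKernel}. Then \eqref{eqTriplet} is the last assertion of Lemma \ref{lemInterp}. If two solutions start from the same point, this scheme does not converge; the converse is Theorem \ref{thmLax}.
\end{proof}

In the Euler scheme, the increment from $a$ is that of the L\'evy process whose triplet is frozen at $a$. This scheme satisfies \eqref{eqTriplet} by Theorem 4.5 of \cite{GHc}, so it converges when the problem is well-posed. Well-posedness holds in turn when $\rmC_c^\infty(\R^d)$ is a core for a Feller generator extending $L$. We now show that both converses fail.

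For $s>0$ and $y\in\R$, put $w(s):=s^2/(1+s^2)$ and
\[
b(s,y):=\Big(w'(s)-\frac{w(s)}{2s}\Big)\Big((-1)\vee\frac{y}{w(s)}\wedge1\Big),\qquad\gamma(s,y):=\frac{(w(s)^2-y^2)^+}{2s}.
\]
For $s\le0$ put $b=\gamma=0$. These functions are bounded and continuous on $\R^2$.

\begin{proposition}[Well-posedness without a core]\label{propCore}
The problem for $L:=\partial_s+b\,\partial_y+\frac12\gamma\,\partial_y^2$ on $\rmC_c^\infty(\R^2)$ is well-posed and its solution is a Feller process. However, $\rmC_c^\infty(\R^2)$ is not a core for the generator of its semi-group on $\rmC_0(\R^2)$.
\end{proposition}

\begin{proof}
For smooth $f$ put $F(s,z):=f(s,w(s)z)$. A direct computation gives
\begin{equation}\label{eqLegendre}
Lf(s,w(s)z)=\partial_sF+\frac1{4s}\partial_z\big((1-z^2)\partial_zF\big),\qquad s>0,\ |z|\le1 .
\end{equation}

\noindent{\sl Step 1: uniqueness.} Since the coefficients are bounded, the solutions from $(s_0,y_0)$ are the laws of $(s_0+t,Y_t)_t$, where $Y$ is a weak solution of
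\[
\d Y_t=b(s_0+t,Y_t)\,\d t+\sqrt{\gamma(s_0+t,Y_t)}\,\d B_t,\qquad Y_0=y_0 .
\]
For $s$ in a compact subset of $(0,\infty)$, $b$ is Lipschitz and $\sqrt\gamma$ is $\frac12$-H\"older in $y$. If $s_0>0$, uniqueness in law thus holds for any initial law, by the Yamada--Watanabe theorem (\cite{KS91}, Propositions 5.2.13 and 5.3.20). If $s_0<0$, $Y$ is constant up to time $-s_0$. It remains to treat $s_0=0$.

On any time interval where $|Y_t|>w(t)$, the noise vanishes and
\[
\frac{\d}{\d t}\big(|Y_t|-w(t)\big)=-\frac{w(t)}{2t}<0 .
\]
If $y_0\ne0$, $Y$ is therefore deterministic up to a positive time, and the case $s_0>0$ applies. If $y_0=0$, the same identity forces $|Y_t|\le w(t)$ for all $t$. Put $Z_t:=Y_t/w(t)$ for $t>0$. The Legendre polynomials satisfy $((1-z^2)P_k')'=-k(k+1)P_k$, so \eqref{eqLegendre} and It\^o's formula give
\[
\E[P_k(Z_t)]=(u/t)^{k(k+1)/4}\,\E[P_k(Z_u)],\qquad0<u\le t .
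\]
Letting $u\to0$, we get $\E[P_k(Z_t)]=0$ for all $k\ge1$. Hence $Z_t$ is uniform on $[-1,1]$ for every $t>0$. The law of $Y$ after any positive time is then determined, and uniqueness follows by continuity of the paths.

The problem is thus well-posed. The operator has bounded continuous coefficients and maps $\rmC_c^\infty$ into $\rmC_0$, so the solution is Feller by Theorem 1.1 of \cite{Kuh18}.

\smallskip
\noindent{\sl Step 2: a signed measure annihilating the range.} Define a non-zero finite signed measure $\mu$ on $\R^2$ by
\[
\int h\,\d\mu:=\int_0^\infty\!\!\int_{-1}^1\rme^{-s}s^{-1/2}\,z\,h(s,w(s)z)\,\d z\,\d s .
\]
Let $f\in\rmC_c^\infty(\R^2)$ and $\varphi(s):=\int_{-1}^1zF(s,z)\,\d z$. Then $\varphi(s)=O(s^2)$ as $s\to0$, and $\varphi(s)=0$ for large $s$. By \eqref{eqLegendre} and two integrations by parts,
\[
\int_{-1}^1z\,Lf(s,w(s)z)\,\d z=\varphi'(s)-\frac{\varphi(s)}{2s}.
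\]
Consequently
\[
\int(f-Lf)\,\d\mu=-\int_0^\infty\frac{\d}{\d s}\big(\rme^{-s}s^{-1/2}\varphi(s)\big)\,\d s=0 .
\]
So $({\rm id}-L)\rmC_c^\infty(\R^2)$ is not dense in $\rmC_0(\R^2)$, whereas it would be dense if $\rmC_c^\infty(\R^2)$ were a core.
\end{proof}

The second example relies on an estimate of occupation time by a discrete Tanaka formula, a method also used in \cite{Ya02,Ta26b}. For the corresponding equation without drift, Tanaka \cite{Ta26a} proves that the limit of the Euler scheme depends on how the starting points approach $0$. A constant drift removes this dependence without restoring uniqueness.

\begin{proposition}[Convergence of the Euler scheme without uniqueness]
Let $0<\alpha<1/2$, $\varsigma(a):=|a|^\alpha\wedge1$ and $Lf:=f'+\frac12\varsigma^2f''$ on $\rmC_c^\infty(\R)$. The Euler scheme converges for all steps $\eps_n\to0$, but the problem for $L$ is not well-posed.
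\end{proposition}

\begin{proof}
The scheme is $Y_{k+1}=Y_k+\eps+\varsigma(Y_k)\sqrt\eps\,N_k$, where $\eps=\eps_n$ and the $N_k$ are independent standard Gaussian variables. By Theorem \ref{thmMain} it is tight, and its cluster points along starting sequences are weak solutions of $\d X_t=\d t+\varsigma(X_t)\,\d B_t$. We show that they spend no time at $0$. Below, $c>0$ and $C$ depend only on $\alpha$ and on a time horizon $T$.

Fix $0<\eta<1/2$. Let $\psi$ be the even convex function with $\psi(0)=0$ and
\[
\psi'(a)=1+\Big(\frac a{2\eta}\wedge1\Big)^{1-2\alpha}\quad\text{for }a>0 .
\]
Put $v:=\varsigma(a)\sqrt\eps$ and $J(a):=\E[\psi(a+vN_0)]-\psi(a)\ge0$. Since $\psi$ is $2$-Lipschitz, we have $\E[\psi(Y_{k+1})-\psi(Y_k)]\ge\E[J(Y_k)]-2\eps$. For $\eps\le1$ and $K:=\lceil T/\eps\rceil+1$ it follows that
\begin{equation}\label{eqTanaka}
\sum_{k<K}\E[J(Y_k)]\le2K\eps+2\,\E|Y_K-Y_0|\le C .
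\end{equation}

Let $a$ belong to $A:=\{\eps/2\le|a|\le\eta\}$. If $v\le|a|$, then $\psi''\ge c\,\eta^{2\alpha-1}|a|^{-2\alpha}$ on $(a-v,a+v)$. Taylor's formula on $\{|N_0|<1\}$ and convexity elsewhere give $J(a)\ge c\,\eta^{2\alpha-1}\eps$. If $v>|a|$, then, since $\psi-|\cdot|$ is convex,
\[
J(a)\ge\E|a+vN_0|-|a|\ge v\big(\E|1+N_0|-1\big)\ge c\,\eps^{\alpha+1/2}.
\]
As $\alpha<1/2$, we conclude that $J\ge c\,\eta^{2\alpha-1}\eps$ on $A$ for $\eps$ small enough.

Furthermore, for small $\eps$, if $|Y_k|<\eps/2$ and $0\le N_k\le1$ then $Y_{k+1}\in A$. Hence $\P(|Y_k|<\eps/2)\le3\,\P(Y_{k+1}\in A)$. With \eqref{eqTanaka}, we get, uniformly in $Y_0$,
\[
\eps\sum_{k<K-1}\P(|Y_k|\le\eta)\le4\eps\sum_{k<K}\P(Y_k\in A)\le C\eta^{1-2\alpha}.
\]
By Fatou's lemma, every cluster point satisfies $\E\int_0^T\1_{\{|X_t|<\eta\}}\d t\le C\eta^{1-2\alpha}$, and so it spends no time at $0$.

Every cluster point therefore solves the equation with $\varsigma$ replaced by $\widetilde\varsigma:=\varsigma+\1_{\{0\}}$. This function is positive and $\widetilde\varsigma^{\,-2}$ is locally integrable. By the Engelbert--Schmidt theorem (\cite{KS91}, Theorem 5.5.15), the modified equation has a unique solution in law from each point. Hence the scheme converges.

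The scale function of the limit is finite on $\R$, so the limit started from $0$ takes negative values with positive probability (\cite{KS91}, \S5.5.C). On the other hand, $\d X_t=\d t+\varsigma(X_t^+)\,\d B_t$ has a weak solution from $0$, its coefficients being bounded and continuous. This solution increases whenever it is negative, so it remains non-negative. It is thus a second solution of the problem for $L$.
\end{proof}

\appendix
\section*{Appendix}
\stepcounter{section}

We prove here the three lemmas on paths used above. A time $t$ is \emph{good} for $x\in\Dloc(S)$ if $t>\xi(x)$, or if $t<\xi(x)$ and $x$ is continuous at $t$. All but countably many times are good.

\begin{lemma}\label{lemPath}
Let $x^n\to x$ in $\Dloc(S)$, let $\phi$ be a cut-off and let $(f,g)\in\rmC_0(S)\times\rmC(S)$.
\begin{enumerate}
\item[i)] For all but countably many $r\in(0,1)$, $\tau_r(x^n)\to\tau_r(x)$ and, for every good $t\ne\tau_r(x)$,
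\[
x^n_{t\wedge\tau_r(x^n)}\to x_{t\wedge\tau_r(x)},\qquad M^{f,g}_{t\wedge\tau_r}(x^n)\to M^{f,g}_{t\wedge\tau_r}(x).
\]
\item[ii)] If $t$ is good, then $\phi^*_t(x^n)\to\phi^*_t(x)$. If moreover $t<\xi(x)$ and $t_n\to t$, then $x^n_{t_n}\to x_t$ and $\theta_{t_n}x^n\to\theta_tx$. For any $t<\xi(x)$, $\theta_sx\to\theta_tx$ as $s\downarrow t$.
\item[iii)] If $x_0\in S$ and $t_n\to0$, then $\sup_{s\le t_n}\varrho(x^n_s,x_0)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda^n$ be as in \eqref{eqTop}. Part iii), and the assertions of ii) on $x^n_{t_n}$ and on $\phi^*_t$ for $t<\xi(x)$, follow at once from \eqref{eqTop}. If $t>\xi(x)$, there is a regular time $s\le\xi(x)$ with $\phi(x_s)=0$, so that $\phi^*_t(x^n)\le\phi(x^n_{\lambda^n_s})\to0$.

For the shifts, choose $\eta_n\to0$ with $\eta_n>|(\lambda^n)^{-1}(t_n)-t|$. Use the time change equal to $\lambda^n_{t+s}-t_n$ for $s\ge\eta_n$ and linear on $[0,\eta_n]$. The error on $[0,\eta_n]$ tends to $0$ by the continuity of $x$ at $t$. When $x^n=x$, $\lambda^n={\rm id}$ and $t_n\downarrow t$, right-continuity is enough. This proves ii).

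For i), exclude the following countably many values of $r$: the value $\phi(x_0)$, the values $\phi^*_{s-}(x)$ and $\phi^*_s(x)$ at regular jump times $s$, and the values taken by $\phi^*(x)$ on a non-trivial interval. Put $\tau:=\tau_r(x)$. Each $s<\tau$ is regular and satisfies $\phi^*_s(x)>r$, so $\liminf_n\tau_r(x^n)\ge\tau$. Suppose $\tau<\infty$; then $\tau$ is regular. There are two cases.

If $\tau=0$, or if $x$ jumps at $\tau$, then $\phi(x_\tau)<r$, while $\phi(x_s)$ is bounded away from $r$ for $s<\tau$. Hence $\tau_r(x^n)=\lambda^n_\tau$ for $n$ large. Otherwise $x$ is continuous at $\tau$ and $\phi(x_\tau)=r>0$. The times $s$ slightly larger than $\tau$ are then regular and satisfy $\phi^*_s(x)<r$.

In both cases $\tau_r(x^n)\to\tau$ and $x^n_{\tau_r(x^n)}\to x_\tau$. Finally $x^n_s\to x_s$ for good $s<\tau$, and $g$ is bounded on $\supp\phi$. Dominated convergence completes the proof.
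\end{proof}

\begin{lemma}\label{lemMarkov}
Suppose that $\Qbf^n_{\mu_n}\to\Pbf$ along a subsequence. Let $O\subset S$ be open, and let $(\Pbf_a)_{a\in O}$ be a continuous family of laws. Assume that along this subsequence, for every bounded continuous $F$, $\Qbf^n_e[F]-\Pbf_{\pi_n(e)}[F]\to0$ uniformly for $\pi_n(e)$ in compact subsets of $O$. Then, under $\Pbf$ and for all $t$, the conditional law of $\theta_tX$ given $\Fc_t$ is $\Pbf_{X_t}$ almost surely on $\{X_t\in O\}$.
\end{lemma}

\begin{proof}
By Fubini's theorem, almost every time is $\Pbf$-almost surely good. Take such times $s_1,\dots,s_k\le t$, functions $h_i\in\rmC(S^\Delta)$ and $\psi\in\rmC_c(O)$, and a cut-off $\phi$. Put $H:=\psi(X_t)\prod_ih_i(X_{s_i})$ and $t_n:=\eps_n\lfloor t/\eps_n\rfloor$. The Markov property of the chain and the hypothesis give
\[
\Qbf^n_{\mu_n}\big[\phi^*_t\,H\,\big(F(\theta_{t_n}X)-\Pbf_{X_t}[F]\big)\big]\longrightarrow0 .
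\]
We pass to the limit using Skorokhod's representation and Lemma \ref{lemPath}\,ii). On $\{t<\xi\}$ every factor converges, and on $\{t>\xi\}$ the first factor tends to $0$. Letting then $\phi$ increase to $1$, locally uniformly, we obtain
\[
\Pbf\big[H\,\big(F(\theta_tX)-\Pbf_{X_t}[F]\big)\big]=0 .
\]
By right-continuity this extends to all $s_1,\dots,s_k\le t$. A monotone class argument concludes.
\end{proof}

\begin{lemma}\label{lemDiscr}
Use the notation of Section 4. Let $x\in\Dloc(S)$ be cadlag in $S^\Delta$, and let $(y^n_k)_k$ be sequences in $S^\Delta$ which are absorbed at $\Delta$. Suppose that, for $k\le\lceil n/\eps_n\rceil\wedge\lceil\sigma_n(x)/\eps_n\rceil$, the point $y^n_k$ lies within $2\delta_n$ of $x_{(k\eps_n)\wedge\sigma_n}$, and equals $\Delta$ when the latter does. Then $(y^n_{\lfloor t/\eps_n\rfloor})_t\to x$ in $\Dloc(S)$.
\end{lemma}

\begin{proof}
The paths $\bar x^n_t:=x_{\eps_n\lfloor t/\eps_n\rfloor}$ converge to $x$ in the usual Skorokhod topology of paths in $S^\Delta$. Indeed, given a subdivision $(t_i)_i$ such that $x$ oscillates little on each $[t_i,t_{i+1})$, use the piecewise linear time change sending $t_i$ to $\eps_n\lceil t_i/\eps_n\rceil$. So there are $\lambda^n$ for which \eqref{eqTop} holds with $\bar x^n$ for every $t$.

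Let $t$ be regular for $x$. If $t<t'<\xi(x)$, then $\sigma_n>t'$ for $n$ large, and $\varrho(y^n_{\lfloor s/\eps_n\rfloor},\bar x^n_s)\le2\delta_n$ for $s\le t'$. If $t=\xi(x)$, then $\sigma_n=\xi(x)$ for $n$ large. Both paths then equal $\Delta$ from time $\eps_n\lceil\xi(x)/\eps_n\rceil$ on, so the same bound holds for all $s$. In both cases \eqref{eqTop} holds for $(y^n_{\lfloor s/\eps_n\rfloor})_s$ with the same $\lambda^n$.
\end{proof}

\end{document}
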